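\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\opt}{\mathsf{opt}}

\title{Constant-factor approximations for two-stage robust survivable network design with bounded connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
In two-stage survivable network design some edges of a graph are bought in advance. Then one of several scenarios is revealed, and the network is completed at higher prices. A scenario lists arbitrary pairs of vertices and asks for up to $k$ edge-disjoint paths between each pair. No edge can be bought twice.

We give an $O(k^4\log^2k)$-approximation for the demand-robust and the stochastic versions of the problem in general graphs. The running time is polynomial for every fixed $k$, and the ratio depends neither on the number $n$ of vertices nor on the number of scenarios. For the stochastic and rent-or-buy versions this removes the dependence on $n$ from the factor $O(k\log^3n)$ of [Gupta, Krishnaswamy and Ravi. Online and stochastic survivable network design. \emph{STOC 2009}].
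\end{abstract}
{\bf Keywords: } Approximation algorithms, Demand-robust optimization, Survivable network design

\section{Introduction}
A planner must decide which edges of a network to buy before knowing who will use it. There is a list of \emph{scenarios}, each with its own connectivity demands. Edges bought in the \emph{first stage} are cheap and serve all scenarios. In the \emph{second stage} the true scenario is known, and the missing edges are bought at inflated prices. In the \emph{demand-robust} version the planner minimizes the total cost in the worst scenario, and in the \emph{stochastic} version the expected total cost.

When each demand is a single path, the usual algorithms rest on the triangle inequality: a terminal close to the first-stage network simply connects to it. This breaks down when a demand asks for two disjoint paths. The short way to the first-stage network may use an edge that the other path needs. Which edges are needed in this way depends on the scenario, so the first stage does not know which cuts it has to cross.

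\subsection*{Related work}
Demand-robust covering problems were introduced by Dhamdhere et al.~\cite{dgrs}. Constant factors are known for robust Steiner tree \cite{dgrs}, for robust mincut and shortest path \cite{ggr}, and for robust Steiner forest with a bound on the number of pairs per scenario \cite{gnr}. Polishchuk and Sysikaski \cite{ps} obtained the ratios 2 for mincut and 3.39 for shortest path. Stochastic Steiner tree \cite{gprs} and Steiner forest \cite{gk} also have constant-factor approximations.

Less is known for higher connectivity. The one-stage problem has a 2-approximation by Jain \cite{jain}. The work closest to ours is by Gupta, Krishnaswamy and Ravi \cite{gkr}. From an online algorithm they derive $O(k\log^3n)$-approximations for the rent-or-buy problem and for the stochastic problem with independently arriving pairs. They obtain constant factors for complete graphs with metric costs. See \cite{hs} for recent work on the online problem. For arbitrary pairs in general graphs we know of no earlier two-stage ratio independent of $n$, even for $k=2$. We build on the following techniques.

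\noindent\emph{Moat growing. } We use the primal-dual process of Goemans and Williamson \cite{gw} twice: with budgets, as in the prize-collecting clustering of \cite{bhm}, and with time limits, as in \cite{gk}.

\noindent\emph{Stable committees. } Jiang, Munagala and Wang \cite{jmw} showed how to elect a cheap committee so that no outsider is preferred by many voters. We elect a committee of scenarios, with the fractional first-stage solution as the electorate.

\noindent\emph{Backbones and links. } Augmenting a connected subgraph by paths between its vertices is a set cover problem. This view is used in \cite{gkr,asz,cj}, and general set cover rounding loses a logarithm. Our rounding is in the spirit of quasi-uniform sampling \cite{var,cgks}.

\subsection*{Our contributions}
In Section~\ref{sec:main} we give an $O(k^4\log^2k)$-approximation for two-stage survivable network design with an explicit list of scenarios. Scenarios may contain any number of pairs and may have different inflation factors. The problem contains robust shortest path, Steiner tree and Steiner forest as cases with $k=1$. The same ratio follows for rent-or-buy and for distributions given by sampling.

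We solve an LP that divides the first-stage solution among \emph{hubs}. A committee of scenarios then determines a forest that assigns the hubs to its trees. Each tree is reinforced in $k$ rounds, so that every small cut either gains an edge in a round or has little use for the fractional first stage. The rounds rely on a covering algorithm, which we present first, in Section~\ref{sec:cover}.

The running time is $n^{O(k)}$ times a polynomial in the input size. We do not know whether the dependence of the ratio on $k$ is necessary. We assume throughout that $k\ge2$.

\section{Covering cuts of an ordered set}\label{sec:cover}
The input is a linearly ordered set of points, a set $L$ of \emph{links} (pairs of points) with nonnegative costs, and an integer $q\ge2$. A \emph{cut} $S$ colors the points 0 and 1, and $\partial S$ is the set of links whose ends have different colors. A \emph{change} of $S$ is a pair of consecutive points of different colors. A \emph{$q$-cut} is a cut with at most $q$ changes.

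Given a family $\mathcal C$ of $q$-cuts, we want a cheap set of links meeting $\partial S$ for all $S\in\mathcal C$. A \emph{fractional cover} is a vector $\xi\ge0$ with $\xi(\partial S)\ge1$ for all $S\in\mathcal C$.

\paragraph{Notation} Fix weights $0<\xi_e\le1$, ignoring links of weight zero. Replace each point by consecutive copies, so that every point is an end of exactly one link, and give it the weight of that link. A change is \emph{inside} an interval if both its points are. A $q$-cut $S$ is \emph{light} if $\xi(\partial S)\le2$. Put $\gamma=1/(6q^2)$.

A set of points of weight $W$ can be divided into $O(1+W/\beta)$ \emph{$\beta$-blocks} of consecutive members, each a single point or of weight at most $\beta$. The \emph{sketch} of a cut says for each block whether it is all 0, all 1, or mixed. The mixed blocks of a $q$-cut weigh at most $q\beta$ in total. A sketch is determined by the first color and by the blocks or block borders where the changes occur. So $q$-cuts have $O(1+W/\beta)^q$ different sketches.

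\subsection{Structure of light cuts}
\begin{lemma}\label{lem:structure}
Every link $f$ can be given a family $\mathcal M(f)$ of $q^{O(q)}$ sets of links, each of weight $O(q)$, such that the following holds for every $q$-cut $S$ with $1\le\xi(\partial S)\le2$. The links $f\in\partial S$ that have some $M\in\mathcal M(f)$ with $\xi(M\cap\partial S)\ge\gamma$ weigh at least $\gamma$ in total.
\end{lemma}
\begin{proof}
\emph{Levels.} Let $L_0=L$, let $P_{-1}$ be the partition into single points, and let $s=250q$. Given $L_j$, form $P_j$ by greedily merging intervals of $P_{j-1}$ from left to right, so that the ends of $L_j$ in each interval weigh at most $s$. Let $L_{j+1}$ consist of the links $e\in L_j$ for which there is a $2q$-cut $Z$ such that
\begin{equation}\label{eq:weak}
\begin{gathered}e\in\partial Z,\qquad \xi(\partial Z\cap L_j)\le5,\\
\text{$Z$ is constant on each interval of $P_j$ containing an end of $e$.}\end{gathered}
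\end{equation}

We claim that $L_{j+1}\ne L_j$ if $L_j\ne\emptyset$. Let $N=|P_j|$. If $N=1$, then $L_{j+1}=\emptyset$. Otherwise $N<6\xi(L_j)/s$, because any two consecutive intervals weigh more than $s$ together.

Keep each interval independently with probability $p=1/(2q+1)$, and consider the graph that $L_j$ forms on the kept intervals. In a weighted graph, the edges lying in cuts of weight at most 5 weigh at most 5 times the number of nodes: repeatedly remove such a cut from a component. Each $e\in L_{j+1}$ is such an edge with probability at least $p^2(1-p)^{2q}\ge p^2/\mathrm e$. Indeed, it suffices to keep its two intervals and drop those on which its cut $Z$ is not constant. Hence $\xi(L_{j+1})\le5\mathrm e(2q+1)N<\xi(L_j)$, proving the claim.

So every link $e$ has a \emph{level} $j$, with $e\in L_j\setminus L_{j+1}$, for which no $2q$-cut satisfies (\ref{eq:weak}). The one or two intervals of $P_j$ containing the ends of $e$ are its \emph{cells}.

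\emph{The families.} Fix a link $f$ of level $i$ with cells $A,B$ (possibly $A=B$). Divide $A\cup B$ into $O(q^2)$ blocks with $\beta=1/q$, counting only the weight of the ends of $L_i$. Make the first and last points of $A$ and of $B$ blocks by themselves.

Call $e\in L_i$ \emph{outer} if it has no end in $A\cup B$. A cut is \emph{clean} for an outer link $e$ if each of its changes inside a cell of $e$ is inside $A$ or inside $B$. For a sketch $\sigma$, let $Y_\sigma$ be the set of outer links $e$ that cross some light cut which has sketch $\sigma$ and is clean for $e$. Call such a cut a \emph{witness} of $e$.

A link $e\in Y_\sigma$ crosses \emph{every} light cut $S$ that has sketch $\sigma$ and is clean for $e$. To see this, let $S'$ be a witness of $e$, and let $Z$ be the sum of $S$ and $S'$ modulo 2, reset to 0 on $A\cup B$. The sum was already 0 at the end points of $A$ and $B$, so resetting creates no changes. Thus $Z$ is a $2q$-cut, constant on each cell of $e$. Resetting affects only mixed blocks, so $\xi(\partial Z\cap L_i)\le2+2+1$. By the definition of levels $e\notin\partial Z$, and hence $e\in\partial S$.

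Next we bound $\xi(Y_\sigma)$. By the definition of levels, a witness of $e$ has a change inside a cell of $e$. This change is inside $A$ or $B$. The partitions are nested, so that cell contains $A$ or $B$.

Consider the links of $Y_\sigma$ having a cell that contains $A$, and call this their \emph{near} cell. Let $S^*$ be a witness of one of them of the highest level. Its near cell contains all the other near cells. The links for which $S^*$ is clean cross $S^*$, so they weigh at most 2. Each remaining link has a change of $S^*$ inside its other cell. Fix a change, and among the corresponding links take one of the highest level. Its cells contain the cells of the others, so its witness is clean for all of them, and they weigh at most 2. Doing the same for $B$ gives $\xi(Y_\sigma)\le4(q+1)$.

Let $M_\sigma$ consist of $Y_\sigma$ and the links of $L_i$ that are not outer. Then $\xi(M_\sigma)\le4(q+1)+2s$. Let $\mathcal M(f)$ be the family of the sets $M_\sigma$.

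\emph{The property.} Let $S$ be as in the statement. The \emph{signature} of a link is the set of changes of $S$ inside its cells. It is a union of two members of a laminar family with at most $2q$ members, so there are at most $3q^2$ signatures. Thus some links of $\partial S$ of total weight at least $2\gamma$ have the same signature.

Sort these links by nondecreasing level, and let $f$ be one of them outside the longest suffix of weight less than $\gamma$. Such links $f$ weigh at least $\gamma$ in total. The suffix starting at $f$ weighs at least $\gamma$, and $S$ is clean for each of its outer links. So this suffix lies in $M_\sigma\in\mathcal M(f)$, where $\sigma$ is the sketch of $S$.
\end{proof}

\subsection{Algorithm}
Let $K=Cq^3\log q$ for a large constant $C$. While some cut of $\mathcal C$ is uncovered, compute a cheapest fractional cover $\xi\le1$ of the uncovered cuts, and buy each link $e$ independently with probability $\min(1,K\xi_e)$.

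\begin{lemma}
In expectation, an iteration at least halves the cost of a cheapest fractional cover of the uncovered cuts.
\end{lemma}
\begin{proof}
For $t=0,1,\dots$ apply Lemma~\ref{lem:structure} to the weights $\xi/2^t$, obtaining families $\mathcal M_t(f)$. Call $f$ \emph{$t$-exposed} if, for some $M\in\mathcal M_t(f)$ and some $q$-cut $S$, we have $\xi(M\cap\partial S)\ge\gamma2^t$ and no link of $M\cap\partial S$ is bought.

Divide the ends of $M$ into blocks with $\beta=\gamma/(2q)$, using the weights $\xi/2^t$. The links of $M$ joining an all-0 block to an all-1 block lie in $\partial S$. They are determined by the sketch of $S$, and their $\xi$-weight is at least $\gamma2^t/2$. There are $q^{O(q)}$ choices of $M$ and the sketch. So $f$ is $t$-exposed with probability at most $q^{O(q)}\exp(-K\gamma/2)\le\gamma/4$.

Let $\xi'_f$ be the sum of $\xi_f/(\gamma2^t)$ over the $t$ for which $f$ is $t$-exposed. Then $\mathbb E\,\xi'_f\le\xi_f/2$. Suppose that $S$ remains uncovered and $2^t\le\xi(\partial S)<2^{t+1}$. By Lemma~\ref{lem:structure}, the $t$-exposed links in $\partial S$ have $\xi$-weight at least $\gamma2^t$. Hence $\xi'(\partial S)\ge1$.
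\end{proof}
The expected costs of the iterations are therefore bounded by a geometric series. An iteration covers any given cut with probability at least $1-\mathrm e^{-K}$, so the expected number of iterations is $O(1+\log|\mathcal C|)$. We obtain:
\begin{theorem}\label{thm:cover}
An explicit family of $q$-cuts can be covered in expected polynomial time, at an expected cost of $O(q^3\log q)$ times that of a cheapest fractional cover.
\end{theorem}

\section{Demand-robust survivable network design}\label{sec:main}
The input is a connected undirected multigraph $G=(V,E)$ with positive rational edge costs $c$, and a list of scenarios. Scenario $i$ has a factor $\lambda_i\ge0$ and a set of \emph{pairs}. A pair $p$ has two distinct ends and a requirement $\kappa_p\in\{1,\dots,k\}$. Pairs of different scenarios are regarded as distinct.

A solution consists of a set $E_I\subseteq E$ and a set $E_{II}(i)\subseteq E$ for each scenario. For every pair $p$ of scenario $i$, the set $E_I\cup E_{II}(i)$ must contain $\kappa_p$ edge-disjoint paths between the ends of $p$. We assume that a solution exists. Its cost is
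\[c(E_I)+\max_i\lambda_i\,c(E_{II}(i))\qquad\text{or}\qquad c(E_I)+\sum_i\lambda_i\,c(E_{II}(i))\]
in the robust and the stochastic version, respectively. In the latter, $\lambda_i$ is the inflation factor times the probability of the scenario.

\paragraph{Notation} Let $\eps=1/(8k)$. For $Q\subseteq V$, let $\partial Q$ be the set of edges with exactly one end in $Q$. We regard an edge $e$ as a segment of length $c_e$, so that the distance $d$ is also defined for interior points of edges. Stars mark an optimal solution, whose cost is $\opt$.

\subsection{Tools}
We use four known facts.

\emph{Iterated rounding} \cite{jain}. Let $g\in[0,1]^E$ satisfy $g(\partial Q)\ge\kappa_p$ whenever $Q$ separates the ends of a pair $p$ of a scenario. For any nonnegative costs, Jain's polynomial-time algorithm satisfies the scenario at no more than twice the cost of $g$.

\emph{Splitting off} \cite{lov,mader}. Suppose that all degrees in a multigraph are even. The edges at any vertex $v$ can be paired, and each pair $av,vb$ replaced by $ab$, without decreasing the edge-connectivity between any two other vertices.

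\emph{One-inclusion graphs} \cite{hlw}. Given a set of 0/1 vectors of VC-dimension $\Delta$, join two vectors if they differ in exactly one coordinate. This graph can be oriented with all out-degrees at most $\Delta$.

\emph{Moats} \cite{gw,bhm}. Start with every vertex as a cluster. At any time some rule declares each cluster active or inactive, and every active cluster $S$ raises a variable $z_S$ at unit rate. Two clusters merge when an edge $e$ between them becomes tight, that is, when $\sum_{S:e\in\partial S}z_S=c_e$. At the end there is a forest of cost at most $2\sum_Sz_S$ connecting every two vertices that no inactive cluster ever separated. (Take the union of the paths of merging edges between such vertices. No inactive cluster has degree one in it, so the active clusters always have average degree at most two.)

We also need stable committees. Each \emph{voter} $b$ has a weight $m_b\ge0$ and gives each scenario $i$ a score $f_b(i)\in\mathbb R\cup\{\infty\}$. Voter $b$ \emph{prefers} $i$ to a set $N$ of scenarios if $f_b(i)<\min_{j\in N}f_b(j)$, where the empty minimum is $\infty$. The next lemma is a form of the result of \cite{jmw}, and its proof follows their method.

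\begin{lemma}\label{lem:committee}
Let the scenarios have prices $\rho_i\ge0$, and let the voters have total weight $M$. In expected polynomial time we can find a set $N$ with $\mathbb E\sum_{i\in N}\rho_i\le6M$ such that, for every $i$, the voters preferring $i$ to $N$ weigh at most $4\rho_i$.
\end{lemma}
\begin{proof}
Put the scenarios of price zero into $N$ and ignore them. For a vector $s\ge0$ indexed by scenarios, write $s(b,i)=\sum_{j:f_b(j)\le f_b(i)}s_j$. We claim that for every $\beta>0$ there is $s\ge0$ with
\[\sum_i\rho_is_i\le M/\beta,\qquad\sum_bm_b\,(1-s(b,i))^+\le\beta\rho_i\quad\text{for all }i.\]
This is trivial if $M=0$. Otherwise, by convexity and the minimax theorem, it suffices to satisfy any given nonnegative combination of the inequalities on the right. Take $s$ proportional to the coefficients, with $\sum_i\rho_is_i=M/\beta$. Every voter has $\sum_is_i(1-s(b,i))^+\le1$. So the combination with coefficients $s_i$ has left side at most $M$ and right side $M$. This proves the claim, and $s$ can be found by linear programming.

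Add each $i$ to $N$ independently with probability $\min(1,4s_i)$. Call $b$ \emph{content} if it prefers no $i$ with $s(b,i)\ge1/2$ to $N$. This fails with probability at most $\mathrm e^{-2}$. The content voters preferring $i$ weigh at most $2\beta\rho_i$.

Do this for $\beta=1,\frac12,\frac14,\dots$, each time removing the content voters, until none remain. The expected price is at most $4M\sum_{t\ge0}(2\mathrm e^{-2})^t<6M$. The bounds $2\beta\rho_i$ sum to $4\rho_i$.
\end{proof}

\subsection{The LP}
A \emph{hub} $\w$ is a vertex $r_\w$ together with a radius $D_\w\in\{d(r_\w,v):v\in V\}$. There is also a \emph{null} hub, of radius 0. The LP has nonnegative variables $o_\w$ and $\alpha_{p\w}$, and nonnegative vectors $x^\w,y^{i\w},u^{i\w}$ indexed by edges. We think of $\alpha_{p\w}$ as assigning $p$ to $\w$, and of $x^\w$ and $y^{i\w}$ as the purchases for $\w$ in the two stages. For every scenario $i$, every pair $p$ of $i$ and every hub $\w$ we require
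\begin{gather}
\sum_\w\alpha_{p\w}=1,\qquad u^{i\w}\le x^\w+y^{i\w},\qquad\sum_\w u^{i\w}\le1,\label{lp1}\\
u^{i\w}(\partial Q)\ge\kappa_p\alpha_{p\w}\quad\text{if $Q$ separates the ends of $p$.}\label{lp2}
\end{gather}
The null hub has $x^\w=0$. For the other hubs we require $\alpha_{p\w}=0$ unless both ends of $p$ are within $D_\w$ of $r_\w$, and
\begin{equation}\label{lp3}
\alpha_{p\w}\le o_\w,\qquad(x^\w+y^{i\w})(\partial Q)\ge\alpha_{p\w}\quad\text{if $Q$ separates an end of $p$ from $r_\w$.}
\end{equation}
Put
\[A=\sum_\w(c\cdot x^\w+D_\w o_\w),\qquad\rho_i=\sum_\w c\cdot y^{i\w}.\]
The objective is $A+\max_i\lambda_i\rho_i$ or $A+\sum_i\lambda_i\rho_i$, according to the version.

\begin{lemma}\label{lem:lp}
The LP has a solution with $A\le12\,c(E_I^*)$ and $\rho_i\le3\,c(E_{II}^*(i))$ for all $i$.
\end{lemma}
\begin{proof}
Call the components of $(V,E_I^*)$ \emph{islands}. Contract each island and give it a budget equal to its cost. Grow moats, letting a cluster pay for its growth from the budgets of its islands. A cluster is inactive once these are all spent. The resulting forest costs at most $2c(E_I^*)$. Call the components of its union with $E_I^*$ \emph{regions}.

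Let $W$ be a component of $E_I^*\cup E_{II}^*(i)$ that contains a pair of scenario $i$, and let $Y$ be its set of edges outside $E_I^*$. For an island $P$ in $W$, let $U(P)$ be the first inactive cluster containing $P$. The budget of $P$ was spent on clusters $S$ with $P\subseteq S\subseteq U(P)$. If $W\not\subseteq U(P)$, then $Y$ crosses all these clusters. So the islands with $W\not\subseteq U(P)$ cost at most $\sum_{S:Y\cap\partial S\ne\emptyset}z_S\le c(Y)$ in total. No inactive cluster separates two of the other islands of $W$. Hence those, if there are any, lie in one region $C$.

If there are none, or if $c(C)\le c(Y)$, assign the pairs in $W$ to the null hub and put all of $W$ into its vector $y^{i\w}$. This costs at most $3c(Y)$.

Otherwise assign them to the hub $\w$ of $C$, defined as follows. Its center is a fixed vertex of $C$, and its radius is the largest available value not exceeding $3c(C)$. It has $o_\w=1$, and $x^\w$ is the indicator of $C$. Put $Y$ and the islands of $W$ outside $C$ into $y^{i\w}$, at a cost of at most $2c(Y)$. All vertices of $W$ are within $c(C)+2c(Y)\le3c(C)$ of the center.

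In both cases put the edges of $W$ into $u^{i\w}$. The components $W$ of a scenario are disjoint, so all constraints hold. Finally, $A\le4\sum_Cc(C)\le12c(E_I^*)$.
\end{proof}

\subsection{Algorithm}
Solve the LP. The \emph{lifetime} $R_p$ of a pair is the largest number such that the hubs with $D_\w\ge R_p$ have $\sum_\w\alpha_{p\w}\ge\eps$. We say that $p$ \emph{uses} $\w$ if $\alpha_{p\w}>0$ and $D_\w\le R_p$. Thus
\begin{equation}\label{eq:uses}\sum_{\w\text{ used by }p}\alpha_{p\w}\ge1-\eps.\end{equation}
Let $T_{i\w}$ be the set of ends of the pairs of scenario $i$ that use $\w$.

\paragraph{The committee} Apply Lemma~\ref{lem:committee} with the prices $\rho_i$ and two kinds of voters for each non-null hub $\w$.
\begin{itemize}
\item The hub itself has weight $c\cdot x^\w$. It scores $i$ by $-\max R_p$, over the pairs $p$ of $i$ that use $\w$.
\item Each point $v$ of each edge $e$ gives a voter $(v,\w)$. These have weight $x^\w_e$ per unit of length, and score $i$ by $d(v,T_{i\w})$.
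\end{itemize}
Both scores are $\infty$ if $T_{i\w}=\emptyset$. The total weight is at most $2A$. Let $N$ be the resulting set, and call the pairs of its scenarios \emph{elected}.

\paragraph{The forest} Grow moats in $G$, with a cluster active at time $\theta$ if it contains an end of an elected pair $p$ with $3R_p>\theta$. Let $F$ be the resulting forest, including its isolated vertices. Take two ends of elected pairs, both with lifetime at least $R$ and at distance at most $4R$. Their clusters merge by time $2R$, before either can become inactive. So they lie in the same tree of $F$.

In particular, the ends of all elected pairs using a non-null hub $\w$ lie in one tree (take $R=D_\w$). If there are such pairs, denote this tree by $K(\w)$. For a tree $K$ of $F$ let $x^K=\sum_{\w:K(\w)=K}x^\w$.

\paragraph{The rounds} Each tree $K$ is treated separately, without regard to what is bought for other trees. It has a connected \emph{backbone} $H$, initially $K$, which is enlarged in $k$ rounds. We describe one round, writing $x=x^K$.

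For a point $v$ of an edge outside $H$, the \emph{height} is $h(v)=d(v,V(H))$. The \emph{attachment} of $v$ is a shortest path from $v$ to $V(H)$. It goes along the edge to a vertex and then follows a fixed shortest-path forest, ending at the \emph{anchor} $a(v)$. The point has \emph{scale} $j$ if $2^j\le h(v)<2^{j+1}$. Let $\mu$ be the measure with density $x_e/2^j$ at the points of scale $j$ on the edges $e\notin H$.

The \emph{load} $w(e)$ is the measure of the points whose attachment passes through the midpoint of $e$. An edge is \emph{overloaded} if $w(e)\ge\eps/8$. Edges of $H$ have load zero.

For $a\in V(H)$ and an integer $j$, the \emph{node} $(a,j)$ has weight $\mu(a,j)$, the measure of the points with anchor $a$ and scale $j$. Note that
\begin{equation}\label{eq:mass}\sum_{a,j}2^j\mu(a,j)\le c\cdot x.\end{equation}
Let $\bar d$ be the distance in $G$ without the edges of $H$. Nodes $(a,j)$ and $(b,j')$ form a \emph{conflict} if $j\le j'\le j+1$ and $\bar d(a,b)\le2^{j+3}$. For $S\subseteq V(H)$, let $\tau(S)$ be the least weight of a set of nodes meeting every conflict that has exactly one of $a,b$ in $S$. Call $S$ \emph{critical} if fewer than $k$ edges of $H$ leave it and $\tau(S)\ge1/32$.

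Order $V(H)$ by a preorder traversal of a spanning tree of $H$. The traversal passes each edge twice, so critical sets are $2k$-cuts. The links are the pairs $a,b\in V(H)$ with finite cost $\bar d(a,b)$. Cover the critical sets by Theorem~\ref{thm:cover}. Add to $H$ the shortest paths that realize the chosen links, and all overloaded edges.

The algorithm is:
\begin{enumerate}
\item Solve the LP, elect $N$, and build $F$.
\item For each tree $K$ of $F$, perform $k$ rounds.
\item Let $E_I$ be the union of the final backbones.
\item For each $i$, obtain $E_{II}(i)$ by Jain's algorithm, with $E_I$ at cost zero.
\end{enumerate}

\subsection{Approximation ratio}
We start with the first stage.
\begin{lemma}\label{lem:forest}
$\mathbb E\,c(F)=O(k)\,A$.
\end{lemma}
\begin{proof}
Let $S$ be active at time $\theta$ because of a pair $p$ of scenario $i\in N$. The hubs with $D_\w\ge R_p>\theta/3$ have $\sum_\w\alpha_{p\w}\ge\eps$. By (\ref{lp3}), each of them has $\alpha_{p\w}\le o_\w$ if $r_\w\in S$, and $\alpha_{p\w}\le(x^\w+y^{i\w})(\partial S)$ otherwise. At any time only one cluster contains $r_\w$. Summing over the active clusters and integrating over time gives
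\[\eps\sum_Sz_S\le\sum_\w(3D_\w o_\w+c\cdot x^\w)+\sum_{i\in N}\rho_i.\]
The right side has expectation at most $15A$.
\end{proof}

\begin{lemma}\label{lem:round}
A round keeps $H$ connected and has expected cost $O(k^3\log^2k)\,c\cdot x$.
\end{lemma}
\begin{proof}
The attachments through the midpoint of an edge all continue along the same path, apart from a set of measure zero. So overloaded edges are joined to $H$ by overloaded edges. An attachment through the midpoint of $e$ contains half of $e$. Hence $\sum_ec_ew(e)\le2\int h\,d\mu\le4\,c\cdot x$, and the overloaded edges cost $O(k)\,c\cdot x$.

It remains to show that the critical sets have a fractional cover of cost $O(\log k)\,c\cdot x$. Each of them is crossed by a link, since $\tau(S)>0$. By duality, it suffices to bound $\sum_Sz_S$ for any $z\ge0$ on the critical sets such that
\[\sum_{S\text{ separates }a,b}z_S\le\bar d(a,b)\qquad\text{for all }a,b\in V(H).\]

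Fix $j$. Sample each $S$ with $0<z_S\le2^{j+4}$ independently with probability $z_S/2^{j+4}$. Represent each vertex of $H$ by its vector of memberships in the sampled sets. Any $m$ of the sets divide the order into at most $2km+1$ intervals, so these vectors have VC-dimension at most $\Delta=O(\log k)$. For each outcome, fix an orientation of the one-inclusion graph with out-degrees at most $\Delta$.

Let $\varphi_j(a,S)$ be the probability, given that $S$ is sampled, that the vector of $a$ has an outgoing edge in coordinate $S$. Put $\varphi_j(a,S)=0$ if $S$ is never sampled. The bound on the out-degree gives
\[\sum_Sz_S\,\varphi_j(a,S)\le2^{j+4}\Delta.\]

Suppose that $z_S>0$, that $S$ separates $a$ and $b$, and that $\bar d(a,b)\le2^{j+3}$. With probability at least $1/2$ no other set separating $a$ and $b$ is sampled. If $S$ is sampled, their vectors are then adjacent. So $\varphi_j(a,S)+\varphi_j(b,S)\ge1/2$.

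Consequently the nodes $(a,j)$ with $\varphi_j(a,S)+\varphi_{j-1}(a,S)\ge1/4$ meet all conflicts across $S$. Their weight is at least $\tau(S)\ge1/32$. By (\ref{eq:mass}),
\[\frac1{32}\sum_Sz_S\le4\sum_{a,j}\mu(a,j)\,(2^{j+4}+2^{j+3})\Delta\le96\Delta\,c\cdot x.\qedhere\]
\end{proof}
Since $\sum_Kc\cdot x^K\le A$, the two lemmas give
\begin{equation}\label{eq:first}\mathbb E\,c(E_I)=O(k^4\log^2k)\,A.\end{equation}

We turn to the second stage and fix a scenario $i$. Call a hub \emph{rented} if it is null or if, as a voter, it prefers $i$ to $N$.

\begin{lemma}\label{lem:home}
For each pair $p$ of scenario $i$, all hubs $\w$ that are used by $p$ and not rented have the same tree $K(\w)$.
\end{lemma}
\begin{proof}
Such a hub is used by an elected pair with lifetime at least $R_p$. The ends of that pair are within $2D_\w\le2R_p$ of the ends of $p$. So the ends of all these elected pairs are within $4R_p$ of one another, and lie in one tree of $F$.
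\end{proof}
Call this tree the \emph{home} of $p$. A pair that uses only rented hubs has no home. A round is \emph{quiet} for $p$ and $Q\subseteq V$ if $p$ has no home, or if the backbone of its home has fewer than $k$ edges in $\partial Q$ and gains none in that round.

\begin{lemma}\label{lem:second}
For every round there are vectors $g^\w\ge0$, one for each hub used by a pair of scenario $i$, whose total cost outside $E_I$ is at most $95\rho_i$ and which have the following property. Let $Q$ separate the ends of a pair $p$ of $i$, and let the round be quiet for $p$ and $Q$. Then $g=\sum_{\w\text{ used by }p}g^\w$ satisfies
\[g(\partial Q)\ge(1-\eps)\kappa_p-\tfrac14,\qquad g_e\le1+\eps\quad\text{for all }e\in\partial Q.\]
\end{lemma}
\begin{proof}
For a rented hub put $g^\w=u^{i\w}$. Let $\w$ be any other used hub, and let $H$ be the backbone of $K(\w)$ at the start of the round.

\emph{Trails.} Choose an integer $J$ such that $Ju^{i\w}$ and $J\min(u^{i\w},x^\w)$ have even integer entries. Replace each edge $e$ by $Ju^{i\w}_e$ copies, and call $J\min(u^{i\w}_e,x^\w_e)$ of them \emph{early}. Split off all vertices outside $T_{i\w}$. This gives edge-disjoint trails with ends in $T_{i\w}$, and we give each trail the weight $1/J$. By (\ref{lp2}), if $p$ uses $\w$ and $Q$ separates its ends, then the trails whose ends are separated by $Q$ weigh at least $\kappa_p\alpha_{p\w}$.

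A point $v$ of a trail is \emph{free} if it lies on an early copy and the voter $(v,\w)$ does not prefer $i$ to $N$. Otherwise it is \emph{paid}. The ends of the elected pairs using $\w$ lie in $H$. So a free point outside $H$ satisfies
\begin{equation}\label{eq:far}d(v,T_{i\w})\ge h(v).\end{equation}
By Lemma~\ref{lem:committee}, the weighted length of the paid points of all trails, plus the cost of the vectors $g^\w$ of the rented hubs, is at most $\rho_i+4\rho_i$.

\emph{Marks.} Break each trail at its visits to $V(H)$. Set aside the parts that are edges of $H$. On the other parts define the \emph{relative length} as the integral of $1/h$. As $h$ is 1-Lipschitz, it varies by a factor of less than 2 along any stretch of relative length at most $1/2$.

On each part, place \emph{marks} on free points, with a uniformly random offset, so that the free points between consecutive marks have relative length exactly $1/4$. Marks can accumulate only at an end on $H$, and those near that end have it as their anchor. Take all trails of scenario $i$ whose hubs have the same tree. The expected weight of their marks in any measurable set $B$ of points is at most $4\mu(B)$.

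The marks divide the parts into \emph{pieces}. \emph{Drop} each piece that joins two marks and has relative length at most $1/2$. Extend every other piece by the attachments of those of its ends that are marks. The result is a walk between two vertices; take a simple path of $G$ contained in it, with the same ends. Let $g^\w_e$ be the expected total weight of these paths, and of the parts set aside, that use $e$.

\emph{Cost.} The parts set aside lie in $E_I$. Consider a piece that is not dropped.

If its relative length is at most $1/2$, then it has an end that is not a mark. This end is not on $H$, since a piece reaching $H$ has infinite relative length. So it is in $T_{i\w}$. By (\ref{eq:far}), the relative length from a free point $v$ to this end would be at least $\int_0^{h(v)}ds/(h(v)+s)=\ln2>1/2$. Hence the piece is entirely paid and needs no attachments.

Otherwise let $h^*$ be the largest height on the piece. Take a stretch of the piece of relative length $1/2$ containing a point of this height. Its paid points have relative length at least $1/4$, and so length at least $h^*/8$. The free points of the whole piece have length at most $h^*/4$, and the attachments have length at most $2h^*$. So the walk costs at most 19 times the length of the paid points of the piece. In total, the vectors $g^\w$ cost at most $95\rho_i$ outside $E_I$.

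\emph{Capacities.} Now fix $p$ and $Q$ as in the statement. If $p$ has no home, both claims follow from (\ref{lp1}), (\ref{lp2}) and (\ref{eq:uses}). Otherwise, by Lemma~\ref{lem:home}, all trails contributing to $g$ were treated with the same backbone $H$.

A path uses $e$ only if its walk passes through the midpoint of $e$. Each mark is an end of at most two pieces. Therefore
\[g_e\le\sum_\w u^{i\w}_e+8w(e)\le1+8w(e).\]
No edge of $\partial Q$ is overloaded, because the round is quiet. Hence $g_e\le1+\eps$ on $\partial Q$.

\emph{Crossing $Q$.} Let $S=Q\cap V(H)$. This set is not critical, since otherwise the path of some link would add an edge of $\partial Q$ to $H$. Thus $\tau(S)<1/32$.

Take a trail whose ends are separated by $Q$. List its ends, its visits to $V(H)$ and the anchors of its marks, in order. Two consecutive entries are separated by $Q$. So either the trail contributes an edge of $\partial Q$ to $g$, or it has a dropped piece between marks $v,v'$ whose anchors are separated by $S$.

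In the second case let $j$ be the smaller scale of $v,v'$. The other scale is at most $j+1$. The piece has length at most $2^{j+1}$, and the two attachments have total length at most $2^{j+1}+2^{j+2}$. None of them uses an edge of $H$. Hence the nodes of $v$ and $v'$ form a conflict across $S$, and one of them belongs to a fixed set of nodes attaining $\tau(S)$.

The expected weight of the trails in the second case is therefore at most $2\cdot4\tau(S)<1/4$. Together with the rented hubs and (\ref{eq:uses}), this gives $g(\partial Q)\ge(1-\eps)\kappa_p-1/4$.
\end{proof}

Let $\bar g$ be the sum of the vectors of Lemma~\ref{lem:second} over all hubs and all $k$ rounds. Put $y_e=1$ on $E_I$ and $y_e=\min(1,2\bar g_e)$ elsewhere. We check that $y(\partial Q)\ge\kappa_p$ whenever $Q$ separates the ends of a pair $p$ of scenario $i$.

This is clear if $E_I$ has $k$ edges in $\partial Q$. Otherwise one of the $k$ rounds is quiet for $p$ and $Q$. Lemma~\ref{lem:second} then gives
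\[\sum_{e\in\partial Q}\min(1,\bar g_e)\ \ge\ \frac{(1-\eps)\kappa_p-1/4}{1+\eps}\ \ge\ \kappa_p-\frac12.\]
Let $m$ be the number of edges in $\partial Q$ with $\bar g_e\ge1/2$. These have $y_e=1$, so we are done if $m\ge\kappa_p$. If not, the other edges have total $\bar g$-value at least $\kappa_p-m-1/2\ge(\kappa_p-m)/2$, and $y$ at least doubles it.

So $y$ is feasible, and it costs at most $190k\rho_i$ outside $E_I$. Jain's algorithm therefore gives
\begin{equation}\label{eq:secondcost}c(E_{II}(i))\le380k\,\rho_i\qquad\text{for every }i.\end{equation}
This bound holds for every outcome of the random choices. By Lemma~\ref{lem:lp}, the LP optimum is at most $12\,\opt$. Combining this with (\ref{eq:first}) and (\ref{eq:secondcost}), we obtain:

\begin{theorem}\label{thm:main}
The algorithm is a randomized $O(k^4\log^2k)$-approximation for demand-robust survivable network design and for two-stage stochastic survivable network design.
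\end{theorem}

\subsection{Running time}
There are $O(n^2)$ hubs, and the cut constraints of the LP can be written with flows. Along an edge, each score $d(v,T_{i\w})$ is the minimum of two linear functions. So the edge splits into polynomially many intervals on which the ranking of the scenarios is constant, and each interval acts as one voter.

In a round, only polynomially many nodes of positive weight take part in conflicts between distinct vertices. Their weights and the edge loads are rational and easy to compute. Each $\tau(S)$ is the value of a minimum-weight vertex cover in a bipartite graph. A candidate set $S$ is determined, up to complement, by fewer than $k$ edges of a spanning tree of $H$. Thus all critical sets can be listed in $n^{O(k)}$ such computations. The trails and marks occur only in the analysis.

\begin{corollary}
For every fixed $k$, both problems have a constant-factor approximation running in expected polynomial time.
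\end{corollary}

In the \emph{rent-or-buy} problem an edge $e$ is either bought for all pairs at price $Bc_e$, or rented for one pair at a time at price $c_e$. This is the stochastic version with one pair per scenario and $\lambda_i=1/B$.

Suppose instead that the scenarios can only be sampled, and that the inflation factor is $\lambda$. Charikar, Chekuri and P\'al \cite{ccp} showed that an $\alpha$-approximation for listed scenarios then yields an $O(\alpha)$-approximation with high probability, using a number of samples polynomial in $\lambda$ and the input size. This includes the independently arriving pairs of \cite{gkr}.

\begin{corollary}
For every fixed $k$, there are randomized polynomial-time $O(k^4\log^2k)$-approximations for rent-or-buy survivable network design, and for two-stage stochastic survivable network design with a polynomially bounded inflation factor and any distribution given by sampling.
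\end{corollary}

\end{document}
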